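\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\Cin}{Cin}

\begin{document}

\title{Perturbation theory for confined systems, uniform in the nuclear mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study charged particles in a small spherical box when some of them are much
heavier than the rest. For one--electron and closed--shell atoms with a moving
nucleus of mass $M$ we prove that the usual expansion in the box radius $R_c$
has a radius of convergence of exact order $1/M$. For helium it diverges when
$R_c>0.006$ bohr. We construct another series that converges on an interval of
radii independent of $M$. It gives the energy of the nuclear motion to any
order in $R_c$, with a relative error that is uniform in $M$. We also obtain
the overlap with the free--particle state as a function of $MR_c$, the leading
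correction for helium in closed form, and first--order error bounds, uniform in
the heavy masses, for an arbitrary system of charges.
\end{abstract}

\section{Introduction}

\label{sec:intro}

Some years ago Fern\'{a}ndez\cite{F10} extended the strong--confinement
expansion for clamped nuclei\cite{LC09,MAF10} to $N$ particles that all move in
a spherical box of radius $R_c$. He expanded the energy in powers of
$\lambda=R_c/a_0$, noted that the overlap with the free--particle state tends
to unity as $\lambda\to0$, and calculated the first--order energy of helium.
The range of validity was left open. Later calculations on
hydrogen\cite{FAF12,RR16} found the nucleus concentrated near the center, even
for $R_c=0.1\,a_0$\cite{FAF12}, whereas the unperturbed state spreads it over
the whole box.

The physical reason is known from semiconductor physics. Efros and
Efros\cite{EE82} argued that a heavy hole oscillates in the average potential
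of the confined electron. The energy of a displaced Coulomb center has also
been treated by perturbation theory\cite{FP95,CSP00}. Our reference problem is
the adiabatic one of Ref.~\cite{EE82}. Rigorous Born--Oppenheimer
theory\cite{CDS81,KMSW92} gives asymptotic expansions for free molecules as the
nuclear masses grow and the electronic problem stays fixed. Here, however, the
well that holds the nucleus disappears as $\lambda\to0$, and the two limits do
not commute. We know of no earlier convergent expansion, or error bound, that
covers both.

The aim of this paper is to provide them. In Sec.~\ref{sec:first} we derive
first--order bounds for any system of charges and use them to find the order of
the radius of convergence of the usual series for an atom. In
Sec.~\ref{sec:uniform} we prove the main result, the uniformly convergent
expansion (\ref{eq:main}), and determine the overlap integral. Both sections
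end with the helium atom as an example. Sec.~\ref{sec:conclusions} summarizes
the results and their limitations.

\section{Perturbation theory for arbitrary masses}

\label{sec:first}

We start from the dimensionless Hamiltonian of Ref.~\cite{F10},
\begin{equation}
H=-\sum_{i=1}^{N}\frac{\nabla_i^2}{2m_i}
+\lambda\sum_{i<j}\frac{q_iq_j}{r_{ij}},  \label{eq:H}
\end{equation}
with Dirichlet conditions on the unit sphere, and call its lowest eigenvalue
$\epsilon$. If masses and charges are in atomic units, then $\lambda=R_c/a_0$
and the energy is $E=\epsilon/\lambda^2$ hartree.

Divide the particles into a light and a heavy group, keeping identical
particles together, and write $H=T+H_h+\lambda V(X)$. Here $T$ is the kinetic
energy of the light group, $H_h$ is the complete Hamiltonian of the heavy
group, $X$ stands for the heavy coordinates, and $V$ contains every pair with
at least one light particle. Let $\tau$ be the lowest eigenvalue of $T$, which
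may be degenerate, $P$ its projector, $Q=1-P$, and $d$ the distance to the next
level. Throughout the paper $c$ and $C$ denote positive constants that depend
on the charges and the light masses, but never on the heavy masses or on
$\lambda$. Hardy's inequality
$\|\psi/|\mathbf r-\mathbf r'|\|\le2\|\nabla\psi\|$ gives, for all $X$,
\begin{equation}
\|V(X)\psi\|\le C\|T^{1/2}\psi\|.  \label{eq:hardy}
\end{equation}

Let $\epsilon_P$ be the lowest eigenvalue of $PHP$ on the range of $P$. Our
first result is that \emph{there are $\lambda_1,C_0>0$, independent of the
heavy masses, such that}
\begin{equation}
\epsilon_P-C_0\lambda^2\le\epsilon\le\epsilon_P,\qquad
-\lambda_1\le\lambda\le\lambda_1.  \label{eq:first}
\end{equation}
The upper bound is variational. For the lower one, fix $X$. From
(\ref{eq:hardy}) and $TQ\le C(T-\tau)$ we have, for small $|\lambda|$,
\begin{align*}
\langle\psi,(T-\tau+\lambda V)\psi\rangle
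&\ge\lambda\langle P\psi,VP\psi\rangle-C|\lambda|\|P\psi\|\|Q\psi\|
+\tfrac34d\|Q\psi\|^2\\
&\ge\lambda\langle P\psi,VP\psi\rangle-C_0\lambda^2\|P\psi\|^2
+\tfrac12d\|Q\psi\|^2 .
\end{align*}
Since $H_h$ commutes with $P$, it follows that
\[
H\ge P(H-C_0\lambda^2)P+Q(\tau+H_h+d/2)Q .
\]
A product trial function gives $\epsilon_P\le\tau+\inf H_h+C|\lambda|$. The
second block therefore lies above $\epsilon_P$ for small $|\lambda|$, which
proves (\ref{eq:first}).

\paragraph{Atoms.}
From now on the light particles are $n$ electrons and the heavy one is a
nucleus of charge $Z>0$ and mass $M\ge1$, located at $X$. We assume that $T$
has a nondegenerate ground state $\Phi_0$. This covers the closed shells
$n=2,8,18,20,\ldots$ and, if spin is ignored, $n=1$. The electron density
$\rho_0$ is then smooth and radial, with $\rho_0(0)>0$. Define
\begin{equation}
v=\langle\Phi_0,V(0)\Phi_0\rangle,\qquad
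D(X)=V(X)-V(0)=Z\sum_{i=1}^n\left(\frac1{r_i}-\frac1{|\mathbf r_i-X|}\right).
\end{equation}
By Gauss's law,
\begin{equation}
w(X)=\langle\Phi_0,D(X)\Phi_0\rangle
=Z\int_0^{|X|}\frac{ds}{s^2}\int_{r<s}\rho_0\,d^3r .  \label{eq:w}
\end{equation}
Thus $w$ is radial and increasing, and
\begin{equation}
c|X|^2\le w\le C|X|^2,\qquad w=\tfrac12k|X|^2+O(|X|^4),\qquad
k=\tfrac{4\pi}3Z\rho_0(0).  \label{eq:wbounds}
\end{equation}
Let $e(g)$ and $\chi_g>0$ be the lowest eigenvalue and normalized eigenfunction
of the one--particle operator
\begin{equation}
h(g)=-\tfrac12\nabla_X^2+g\,w(X)
\end{equation}
in the unit ball. Then
\begin{equation}
\epsilon_P=\tau+v\lambda+\frac{e(M\lambda)}{M}.  \label{eq:eP}
\end{equation}
The coupling constant for the nucleus is therefore $g=M\lambda$.

\paragraph{Radius of convergence.}
Let $\Lambda(M)$ be the radius of convergence of the series
$F(\lambda)=\sum_j\epsilon^{(j)}\lambda^j$ of Ref.~\cite{F10}. We prove that
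\emph{for all sufficiently large $M$}
\begin{equation}
c/M\le\Lambda(M)\le C/M .  \label{eq:radius}
\end{equation}
The operator $H_0=H(\lambda=0)$ has a gap of at least $c/M$. On a circle of
half that radius about $\epsilon^{(0)}$, Eq.~(\ref{eq:hardy}) gives
$\|V(H_0-z)^{-1}\|\le CM$. The Neumann series for the resolvent then yields the
lower bound\cite{K76}.

For the upper bound we first show that $F(\lambda)$ is an eigenvalue of $H$
throughout the complex disk $|\lambda|<\Lambda$. By (\ref{eq:hardy}) and Weyl's
law, $(\lambda V-z)H_0^{-1}$ belongs to the Schatten class of any integer order
$p>3N$. The regularized determinant $\det_p[1+(\lambda V-z)H_0^{-1}]$ is
entire in $(\lambda,z)$ and vanishes exactly when $z$ is an
eigenvalue\cite{S05}. It vanishes at $z=F(\lambda)$ for small $\lambda$, and
hence in the whole disk.

Put $x=\operatorname{Re}\lambda$. Taking the real part of the expectation value
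in the eigenfunction shows that $\operatorname{Re}F(\lambda)$ is at least the
lowest eigenvalue of $H_0+xV$. We combine (\ref{eq:first}) and (\ref{eq:eP})
with $e(g)\ge\pi^2/2+w_*\min(g,0)$, where $w_*$ is the value of $w$ at the
wall. For $|\lambda|=\ell<\min(\Lambda,\lambda_1)$ this gives
\[
\operatorname{Re}F(\lambda)\ge\epsilon^{(0)}+vx+\tfrac12w_*(x-|x|)-C_0x^2 .
\]
As in Carath\'{e}odory's coefficient inequality, we set
$\lambda=\ell e^{i\vartheta}$ and average over $\vartheta$ with the nonnegative
weight $1+\cos2\vartheta$. The left side becomes
$\epsilon^{(0)}+\epsilon^{(2)}\ell^2/2$. The weighted averages of $x$, $|x|$
and $x^2$ are $0$, $8\ell/(3\pi)$ and $3\ell^2/4$. Hence
\begin{equation}
\ell\left(-\epsilon^{(2)}-\tfrac32C_0\right)\le\frac{8w_*}{3\pi}
\qquad\text{for all }0<\ell<\min(\Lambda,\lambda_1).  \label{eq:cara}
\end{equation}
No term in the sum over states for $\epsilon^{(2)}$ is positive. Keeping only
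the state in which the electrons stay in $\Phi_0$ and the nucleus occupies the
second $s$ level, we find
\begin{align}
-\epsilon^{(2)}&\ge\frac{2M}{3\pi^2}\,w_{12}^2,  \label{eq:e2}\\
w_{12}&=2\int_0^1w(s)\sin\pi s\,\sin2\pi s\,ds
=-\frac4{3\pi}\int_0^1w'(s)\sin^3\pi s\,ds<0 .  \label{eq:w12}
\end{align}
For large $M$, Eq.~(\ref{eq:cara}) thus forces
$\min(\Lambda,\lambda_1)\le C/M<\lambda_1$, and (\ref{eq:radius}) follows.

\paragraph{The helium atom.}
For $n\le2$ the occupied orbital is $\phi=\sin(\pi r)/(\sqrt{2\pi}\,r)$, which
is the same function as $\chi_0$. Let $q(r)=r-\sin(2\pi r)/(2\pi)$ be the
charge of $\phi^2$ within radius $r$, and let $u$ be its potential, so that
$u'=-q/r^2$ and $u(1)=1$. With $\Si y=\int_0^y t^{-1}\sin t\,dt$ and
$\Cin y=\int_0^yt^{-1}(1-\cos t)\,dt$ we have
\begin{align}
u(0)&=\Cin2\pi=2.437653,\qquad
J=\int\phi^2u\,d^3r=2-\frac{2\Si2\pi-\Si4\pi}{2\pi}=1.786073,\nonumber\\
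w(s)&=nZ[u(0)-u(s)]=nZ\left[\Cin2\pi s-1+\frac{\sin2\pi s}{2\pi s}\right],
\qquad k=\frac{2\pi^2nZ}3 .
\end{align}
For helium $n=Z=2$, $M=7296.3$, $\tau=\pi^2$, $v=J-4u(0)=-7.964540$ and
$w_*=5.7506$. In this case (\ref{eq:first}) takes the explicit form
\begin{equation}
0\le\pi^2+v\lambda+\frac{e(M\lambda)}M-\epsilon
\le\frac{55\lambda^2}{5.16-13.3|\lambda|},\qquad|\lambda|\le0.38,
\label{eq:He}
\end{equation}
which holds for every value of $M$.

To prove it we apply Temple's inequality\cite{RS78} to $A=T+\lambda V(X)$ at
fixed $X$, with the trial function $\Phi_0$. It states that
$A\ge\langle A\rangle-\operatorname{Var}A/(a_2-\langle A\rangle)$ whenever the
second eigenvalue $a_2$ exceeds $\langle A\rangle$.

The second level of $T$ is $\tau_2=(\pi^2+4.49341^2)/2=15.0302$. For normalized
$\psi$, the hydrogenic inequality
$\langle|\mathbf r-\mathbf r'|^{-1}\rangle\le\|\nabla\psi\|$ gives
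$-4\langle T\rangle^{1/2}\le\langle V\rangle\le\langle T\rangle^{1/2}$.
Applying this to $\psi\perp\Phi_0$, we get $a_2\ge\tau_2-4\lambda\sqrt{\tau_2}$
for $\lambda\ge0$ and $a_2\ge\tau_2-|\lambda|\sqrt{\tau_2}$ for $\lambda\le0$.
In the state $\Phi_0$ we have $-7.965\le\langle V\rangle\le-2.213$. Therefore
$a_2-\langle A\rangle\ge5.16-13.3|\lambda|$ for either sign of $\lambda$.

For the variance, note that $\phi^2\le\pi/2$ and that $(1/r-3/2)^2\le1$ when
$2/5\le r\le2$. For every $X$ in the ball it follows that
\[
\int\phi^2\left(\frac1{|\mathbf r-X|}-\frac32\right)^2d^3r
\le1+2\pi^2\int_0^{2/5}\left(1-3r+\tfrac54r^2\right)dr<4.69 .
\]
This bounds the variances of both $1/|\mathbf r_i-X|$ and $1/r_{12}$. Their
covariance equals that of $1/|\mathbf r_i-X|$ and $u(r_i)$, and the standard
deviation of $u$ is at most $[u(0)-1]/2<0.72$. The two attraction terms are
independent. Hence
$\operatorname{Var}V\le9(4.69)+8(0.72)\sqrt{4.69}<55$. Adding the nuclear
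kinetic energy to Temple's bound gives (\ref{eq:He}).

We may thus take $\lambda_1=0.1$ and $C_0=15$. Integration of (\ref{eq:w12})
gives
\[
|w_{12}|=\frac{14\Si\pi-13\Si3\pi+5\Si5\pi}{3\pi}=1.3077,
\]
so that $-\epsilon^{(2)}>842$. At $\ell=0.006$ the left side of (\ref{eq:cara})
exceeds $4.91$, while the right side is less than $4.89$. Consequently
\begin{equation}
\Lambda_{\mathrm{He}}\le0.006 .  \label{eq:LHe}
\end{equation}

A simple bound on $e(g)$ allows a direct comparison with earlier results. For
$n\le2$ the density is largest at the origin, so $w\le k|X|^2/2$. Put
$\omega=\sqrt{kg}$. Because $\chi_0'\le0$, the local energy of
$\chi_0\exp(-\omega|X|^2/2)$ is nowhere larger than $\pi^2/2+3\omega/2$, and
therefore
\begin{equation}
e(g)\le\tfrac12\pi^2+\tfrac32\sqrt{kg}.  \label{eq:eup}
\end{equation}
The first--order helium energy of Ref.~\cite{F10} is
$\pi^2+\pi^2/(2M)-3J\lambda$. By (\ref{eq:He}) and (\ref{eq:eup}) it exceeds
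$\epsilon$ by at least $2.606\lambda-\pi\sqrt{6\lambda/M}$. At
$R_c=0.01\,a_0$ this amounts to more than $170$ hartree, whereas the error of
(\ref{eq:eP}) is below $11$ hartree. For hydrogen ($M=1836.15$) at
$R_c=0.1\,a_0$, Eqs.~(\ref{eq:eP}) and (\ref{eq:eup}) give $E<472.22$ hartree,
which is lower than the variational value $473.84$ of Ref.~\cite{FAF12}.

\section{Perturbation theory uniform in the nuclear mass}

\label{sec:uniform}

The error in (\ref{eq:first}) is uniform, but for large $M$ it exceeds the
energy of the nuclear motion itself. We now obtain that energy with a small
\emph{relative} error, and to all orders. Fix $0<\lambda\le1$ and $M\ge1$, and
put
\[
g=M\lambda,\qquad\gamma=\frac{e(g)}M,\qquad\mu=\lambda+\frac1M .
\]
With $g$ held fixed, we introduce an auxiliary parameter $t$ and the operators
\begin{equation}
\mathcal H(t)=T+\frac{h(g)}M+t\,[V(X)-w(X)],\qquad A(t)=T+tV(0).
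\end{equation}
Then $\mathcal H(\lambda)=H$, while $A(\lambda)$ describes the atom with its
nucleus clamped at the center. The operator $\mathcal H(0)$ is separable, with
ground state $\Phi_0\chi_g$. Let $\sum_j\tilde\epsilon^{(j)}t^j$ and
$\epsilon_c(t)=\sum_j\epsilon_c^{(j)}t^j$ be the ordinary
Rayleigh--Schr\"{o}dinger series for the ground states of $\mathcal H(t)$ and
$A(t)$, and define $c_j=(\tilde\epsilon^{(j)}-\epsilon_c^{(j)})/\gamma$.

Our main result is the following. \emph{There is a $\lambda_0>0$, depending
only on $n$ and $Z$, such that for all $M\ge1$ and $0<\lambda<\lambda_0$}
\begin{equation}
\epsilon=\epsilon_c(\lambda)+\frac{e(M\lambda)}M
\Bigg[1+\sum_{j=2}^\infty c_j\lambda^j\Bigg],\qquad
|c_j\lambda^j|\le\frac{M\lambda}{1+M\lambda}
\left(\frac\lambda{\lambda_0}\right)^{\lceil j/2\rceil}.  \label{eq:main}
\end{equation}
\emph{Moreover, with a suitable phase, the normalized ground state satisfies}
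\begin{equation}
\|\varphi-\Phi_0\chi_{M\lambda}\|\le C\lambda .  \label{eq:state}
\end{equation}
In particular, the terms with $j\le2m$ give $\epsilon-\epsilon_c$ with relative
error $O(\lambda^{m+1})$, uniformly in $M$, for every $m\ge0$.

The difficulty is that the gap of $\mathcal H(0)$ closes as $M\to\infty$, while
the perturbation does not become small. We shall remove the part $tV(0)$
exactly. What remains is small on the scale of the gap, because it vanishes at
$X=0$ and the nucleus localizes there as the gap closes.

\paragraph{The reference operator.}
Let $K=T-\tau+h(g)/M$. Its lowest eigenvalue is $\gamma$. In the variable
$Y=\sqrt\omega X$, with $\omega=\sqrt{kg}$, the operator $h(g)/\omega$ acts on a
ball that grows to fill space as $g\to\infty$. By (\ref{eq:wbounds}) its
potential tends locally uniformly to $|Y|^2/2$ and is bounded below by
$c|Y|^2$. This lower bound makes sets of bounded energy precompact. By the
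min--max principle the eigenvalues and the ground state then converge to those
of the isotropic oscillator; this is the usual harmonic
approximation\cite{S83}. Thus
\begin{equation}
e(g)\sim\tfrac32\omega\quad(g\to\infty),\qquad e(g)\le C\sqrt{1+g}.
\label{eq:harm}
\end{equation}
The ratio of the second eigenvalue of $h(g)$ to the first is continuous,
exceeds $1$ for all $g\ge0$, and tends to $5/3$. An electronic excitation costs
at least $d$, and $\gamma\le\pi^2/2+w_*$. Hence there is a fixed
$\delta\in(0,1]$ such that $\gamma$ is a simple eigenvalue of $K$ and the rest
of the spectrum lies in $[(1+2\delta)\gamma,\infty)$. Also, since $|X|\le1$, we
have $h(g)\ge\pi^2/2+gw\ge c(1+g)|X|^2$. Therefore
\begin{equation}
K\ge c\mu|X|^2,\qquad K\ge c\,TQ .  \label{eq:K}
\end{equation}

\paragraph{Removal of the clamped problem.}
By (\ref{eq:hardy}), in a fixed complex disk $|t|\le t_0$ the eigenvalue
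$\epsilon_c(t)$ is simple and analytic. Its projector $P_t$ is analytic as a
map into the domain of $T$. After reducing $t_0$ we can form the Sz.-Nagy--Kato
transformation\cite{K76}
\[
U_t=[P_tP+(1-P_t)Q]\,[1-(P_t-P)^2]^{-1/2}.
\]
It satisfies $U_tP=P_tU_t$ and $U_t^{-1}=U_{\bar t}^{\dagger}$, commutes with
rotations, and does not depend on $X$ or $M$. Like $P_t-P$, the operator
$U_t-1$ is analytic and $O(t)$ on the electronic Hilbert space and on the
domains of $T^{1/2}$ and $T$.

Put $\Phi_t=U_t\Phi_0$. The transition density
$\rho_t(\mathbf r)=n\langle\Phi_{\bar t}(\mathbf r,\cdot),
\Phi_t(\mathbf r,\cdot)\rangle$, summed over spins, is radial. The Dirichlet
Green function of $-\nabla^2/2$ is at most $1/(2\pi|\mathbf r-\mathbf r'|)$,
which is square integrable over the ball uniformly in $\mathbf r$. Hence
$\sup_{\mathbf r}\|\Phi(\mathbf r,\cdot)\|\le C\|T\Phi\|$, and so
$|\rho_t-\rho_0|\le C|t|$. The function
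$w_t(X)=\langle\Phi_{\bar t},D(X)\Phi_t\rangle$ is given by (\ref{eq:w}) with
$\rho_t$ in place of $\rho_0$. Consequently
\begin{equation}
|w_t(X)-w(X)|\le C|t|\,|X|^2 .  \label{eq:wt}
\end{equation}
In addition,
$\big|r^{-1}-|\mathbf r-X|^{-1}\big|\le|X|\,r^{-1}|\mathbf r-X|^{-1}$. Applying
Hardy's inequality to each factor gives
\begin{equation}
|\langle\psi',D(X)\psi\rangle|\le C|X|\,\|T^{1/2}\psi'\|\,\|T^{1/2}\psi\| .
\label{eq:D}
\end{equation}

We now transform
$\mathcal H(t)-\epsilon_c(t)=[A(t)-\epsilon_c(t)]+h(g)/M+t(D-w)$ by $U_t$. The
terms $h(g)/M$ and $w$ are unchanged. The bracket acquires only a $QQ$ block,
which differs from $T-\tau$ by a form bounded by $C|t|T$. As quadratic forms,
therefore,
\begin{equation}
U_t^{-1}[\mathcal H(t)-\epsilon_c(t)]U_t=K+t^2B_1(t)+tB_2(t)+tB_3(t).
\label{eq:blocks}
\end{equation}
Here $B_1=P(w_t-w)/t$, the form $B_2$ consists of the $PQ$ and $QP$ blocks of
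$U_t^{-1}DU_t$, and $B_3$ is a $QQ$ block bounded by $CT$. All three are
analytic in $t$. Write $\hat B_i=K^{-1/2}B_iK^{-1/2}$. Equations (\ref{eq:K}),
(\ref{eq:wt}) and (\ref{eq:D}) give
\begin{equation}
\|\hat B_1\|\le C/\mu,\qquad\|\hat B_2\|\le C/\sqrt\mu,\qquad
\|\hat B_3\|\le C .  \label{eq:B}
\end{equation}
In the second estimate the factor $|X|$ of (\ref{eq:D}) is assigned to the $P$
component, on which $T$ is bounded.

\paragraph{Convergence.}
Consider the two--parameter family
\[
K(\sigma,t)=K+B,\qquad B=\sigma^2B_1(t)+\sigma B_2(t)+tB_3(t),
\]
for complex $|\sigma|\le b\sqrt\mu$ and $|t|\le b$. By (\ref{eq:B}) we can fix
$b\le\min(1,t_0)$, independent of $M$ and $\lambda$, so that
$\hat B=K^{-1/2}BK^{-1/2}$ obeys $\|\hat B\|\le\delta/(2+4\delta)$. On the
circle $|z-\gamma|=\delta\gamma$ we have $\|K(K-z)^{-1}\|\le2+1/\delta$. Thus
\[
[K(\sigma,t)-z]^{-1}=K^{-1/2}\,[1-zK^{-1}+\hat B]^{-1}K^{-1/2}
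\]
is given there by a Neumann series with ratio at most $1/2$. The circle
therefore encloses exactly one eigenvalue, $\gamma[1+f(\sigma,t)]$, where $f$
is jointly analytic and $|f|\le\delta\le1$. For real $\sigma$ and $t$ this is
the lowest eigenvalue, since the second is at least
$(1-\|\hat B\|)(1+2\delta)\gamma>(1+\delta)\gamma$.

Conjugation by $P-Q$ reverses the sign of $B_2$ and nothing else, so $f$ is
even in $\sigma$. At $\sigma=0$ the vector $\Phi_0\chi_g$ is an eigenvector
with eigenvalue $\gamma$, so $f(0,t)=0$. Cauchy's inequalities give
\[
f(\sigma,t)=\sum_{p\ge1,\;l\ge0}f_{pl}\,\sigma^{2p}t^l,\qquad
|f_{pl}|\le b^{-2p-l}\mu^{-p}.
\]
By (\ref{eq:blocks}), $c_j=\sum_{2p+l=j}f_{pl}$. Take $\lambda_0=b^2/2$. Since
$\lambda\le\mu$, the point $\sigma=t=\lambda$ lies inside the polydisk when
$\lambda<\lambda_0$, and
$\epsilon=\epsilon_c(\lambda)+\gamma[1+f(\lambda,\lambda)]$. The sum for
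$c_j\lambda^j$ has at most $j/2$ terms. Each is bounded by
\[
b^{-j}\lambda^{j-p}(\lambda/\mu)^p
\le(\lambda/b^2)^{\lceil j/2\rceil}\,\lambda/\mu .
\]
Because $j/2\le2^{\lceil j/2\rceil}$ and $\lambda/\mu=g/(1+g)$, this proves
(\ref{eq:main}).

\paragraph{The wavefunction and the overlap.}
Set $\sigma=t=\lambda$, $\kappa=\epsilon-\epsilon_c$ and
$\zeta=\lambda/\sqrt\mu$, so that $\zeta^2\le\lambda\le\sqrt2\,\zeta$.
Decompose
\[
\Psi=U_\lambda^{-1}\varphi=\alpha\Phi_0\chi_g+\xi+\eta,
\]
where $\alpha\ge0$, $\eta=Q\Psi$, and $\xi=P\xi$ is orthogonal to
$\Phi_0\chi_g$. The eigenvalue equation is $(K-\kappa)\Psi=-B\Psi$. It implies
$\|K^{1/2}\Psi\|^2\le3\gamma$. On the orthogonal complement of $\Phi_0\chi_g$
we have $K-\kappa\ge\delta K/(1+2\delta)$. Taking scalar products with $\eta$
and then with $\xi$, and using (\ref{eq:B}), we obtain
\[
\|K^{1/2}\eta\|\le C\zeta\sqrt\gamma,\qquad
\|K^{1/2}\xi\|\le C\left(\zeta^2\sqrt\gamma+\zeta\|K^{1/2}\eta\|\right)
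\le C\zeta^2\sqrt\gamma .
\]
Now $K\ge\gamma$, $K\ge dQ$, and $\gamma/\mu\le C(1+g)^{-1/2}$ by
(\ref{eq:harm}). Hence $\|\xi\|$ and $\|\eta\|$ are at most $C\lambda$. Since
$U_\lambda$ is unitary and $U_\lambda-1=O(\lambda)$, Eq.~(\ref{eq:state})
follows.

The overlap $S=|\langle\varphi,\Phi_0\chi_0\rangle|$ considered in
Ref.~\cite{F10} thus obeys, uniformly in $M$,
\begin{equation}
S=\Omega(M\lambda)+O(\lambda),\qquad\Omega(g)=\langle\chi_g,\chi_0\rangle,
\qquad S\le C(1+M\lambda)^{-1/4}.  \label{eq:overlap}
\end{equation}
The last bound follows from $S\le\||X|\varphi\|\,\|\chi_0/|X|\|$, because
(\ref{eq:K}) gives $\||X|\varphi\|^2\le C\gamma/\mu$. The function $\Omega$ is
continuous, $\Omega(0)=1$, and $\Omega(g)<1$ for $g>0$ since $w$ is not
constant. Therefore, as $\lambda\to0$ with $M$ allowed to vary, $S\to1$ if and
only if $M\lambda\to0$.

\paragraph{The leading correction for helium.}
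We finally show that for $n=1,2$, uniformly in $\lambda\le1$,
\begin{equation}
\lim_{g\to\infty}\lambda c_2=\frac\beta2,\qquad
\beta=-\frac{Z\Cin2\pi+(n-1)\left(2\Cin2\pi-\Cin4\pi-J/2\right)}{\pi^2}.
\label{eq:beta}
\end{equation}
The number $\beta\lambda$ is the relative change of the force constant of the
nucleus. For $n=1$ that static quantity belongs to the off--center problem of
Ref.~\cite{CSP00}, and we claim no novelty for its value in that case.

Let a dot denote $\partial/\partial t$ at $t=0$. Second--order perturbation
theory applied to (\ref{eq:blocks}) gives
\begin{equation}
\gamma c_2=\langle\chi_g,\dot w\chi_g\rangle
-\langle y,(L+W)^{-1}y\rangle,\qquad y=QD\Phi_0\chi_g,  \label{eq:c2}
\end{equation}
where $L=T-\tau\ge d$ on the range of $Q$, and $W=[h(g)-e(g)]/M\ge0$.

In the variable $Y$ the function $\chi_g$ tends to the oscillator ground state,
for which $\langle|Y|^2\rangle=3/2$. Multiplying its eigenvalue equation by
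$|Y|^2\chi_g$ and integrating gives
$c\langle|Y|^4\rangle\le(e/\omega)\langle|Y|^2\rangle+1/2$. The fourth moment
is thus bounded, and $|Y|\chi_g$ also converges in norm. The function
$\dot\rho$ is bounded and continuous, as $\dot\Phi$ lies in the domain of $T$.
By Gauss's law,
\begin{equation}
\omega\langle\chi_g,\dot w\chi_g\rangle\to
\frac{3k}4\,\frac{\dot\rho(0)}{\rho_0(0)} .  \label{eq:lim1}
\end{equation}

For the second term in (\ref{eq:c2}), note that
$X\mapsto\phi/|\mathbf r-X|$ is continuously differentiable into $L^{6/5}$ of
the ball, and hence into $H^{-1}$. Together with the bound (\ref{eq:D}), this
shows that $\sqrt\omega L^{-1/2}y$ converges in norm, with $\sqrt\omega D$
replaced in the limit by $-Z\sum_iY\cdot\mathbf r_i/r_i^3$. Moreover,
$0\le1-L(L+W)^{-1}\le\min(1,W/d)$. On the dense set of vectors that are smooth
and compactly supported in $Y$ we have
$\langle W\rangle=O(\omega/M)=O(g^{-1/2})$. Hence $W$ drops out in the limit.

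The remaining resolvent can be evaluated by the method of Dalgarno and
Lewis\cite{DL55}. The function $\phi\cos\theta$ belongs to $H_0^1$ and
satisfies
\[
\left(-\tfrac12\nabla^2-\tfrac12\pi^2\right)\phi\cos\theta
=\frac{\cos\theta}{r^2}\,\phi,\qquad
\int\frac{\cos^2\theta}{r^2}\,\phi^2\,d^3r=\frac{2\pi}3\Si2\pi .
\]
Cross terms between different electrons vanish by parity. Therefore
\begin{equation}
\omega\langle y,(L+W)^{-1}y\rangle\to\pi nZ^2\Si2\pi
=\frac{3k}4\,\frac{2Z\Si2\pi}\pi .  \label{eq:lim2}
\end{equation}
Since $\lambda c_2=g\gamma c_2/e(g)$, Eqs.~(\ref{eq:harm}), (\ref{eq:lim1}) and
(\ref{eq:lim2}) give $\lambda c_2\to\beta/2$ with
$\beta=\dot\rho(0)/\rho_0(0)-(2Z/\pi)\Si2\pi$.

It remains to find $\dot\rho(0)$. We have $\dot\rho=2n\phi\dot\phi$, where
$\dot\phi\perp\phi$ is the first--order change of the orbital in the potential
$v_1=-Z/r+(n-1)u$. For $n=2$ this follows by projecting the first--order
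equation onto $\phi(r_2)$. The function
\[
G(r)=\frac1{2\pi r}\left[(1-r)\cos\pi r-\frac{\sin\pi r}{2\pi}\right]
\]
vanishes at the wall, is orthogonal to $\phi$, and solves
$-\frac12(\nabla^2+\pi^2)G=\delta^3(\mathbf r)-\phi(0)\phi$. Hence
$\dot\phi(0)=-\int Gv_1\phi\,d^3r$. One integration by parts gives
\begin{align*}
\frac{\dot\rho(0)}{\rho_0(0)}
&=\frac1{\pi^2}\int_0^1(1-r)(1-\cos2\pi r)\,\frac{Z-(n-1)q(r)}{r^2}\,dr\\
&=\frac{Z(2\pi\Si2\pi-\Cin2\pi)-(n-1)(2\Cin2\pi-\Cin4\pi-J/2)}{\pi^2},
\end{align*}
which completes the proof of (\ref{eq:beta}).

With $\Cin4\pi=3.11436$ we find $\beta=-0.582$ for helium. If
$E_c=\epsilon_c/\lambda^2$ is the clamped--nucleus energy of
Refs.~\cite{LC09,MAF10}, then, in hartree,
\begin{equation}
E-E_c=\frac{e(M\lambda)}{M\lambda^2}
\left\{1-[0.291+o(1)]\lambda+O(\lambda^2)\right\}.  \label{eq:Hefinal}
\end{equation}
Here $o(1)$ refers to $M\lambda\to\infty$, where $e(g)\sim\pi\sqrt{6g}$, and
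the last term is uniform in $M$. Since $\beta\ne0$, the relative error
$O(\lambda)$ of the leading term in (\ref{eq:main}) cannot be improved.

\section{Conclusions}

\label{sec:conclusions}

The particles of a confined atom become independent only when $MR_c/a_0$ is
small. The expansion about free particles has a radius of convergence of order
$a_0/M$, and at most $0.006\,a_0$ for helium. Outside that range its first two
terms still reproduce the dominant electronic kinetic energy, but they misjudge
the effect of the nuclear motion. For helium they predict a shift
$2.606/\lambda$ hartree that survives as $M\to\infty$. The true shift, for
$1/M\ll\lambda\ll1$, is $\pi\sqrt{6/(M\lambda^3)}$ hartree to leading order.

The series (\ref{eq:main}) converges on one interval of radii for all nuclear
masses. It covers the delocalized regime of Ref.~\cite{F10}, the oscillator
regime of Ref.~\cite{EE82} and the transition between them, and it reduces to
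the clamped--nucleus series as $M\to\infty$. Equation (\ref{eq:overlap})
describes the same transition for the wavefunction.

We have not evaluated $\lambda_0$; our error bounds have numerical constants
only in (\ref{eq:He}) and its consequences. The expansion to all orders is
proved for one--electron and closed--shell atoms. For open shells and molecules
we have established the first--order bounds (\ref{eq:first}).

\end{document}
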